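\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mc{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title[Exceptional curves of rational surfaces]{Exceptional curves of rational surfaces in index-one Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exclude two classes of rational surfaces through a very general point of a very general hypersurface of large degree $n$ in $\PP^n$: (i) images of blow-ups of the plane at distinct points whose exceptional curves are embedded $k$-normally, with $k$ up to a constant times $n$, and (ii) images of the plane under rational maps whose base scheme is a local complete intersection. The degree of the map and the number and position of the base points are unrestricted. The multiplicities may be exponential in $n$ in the first class, and are arbitrary in the second.
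\end{abstract}

\maketitle

\section{Introduction}

A complex projective variety is \emph{unirational} if it is the target of a dominant rational map from a projective space, and \emph{rationally connected} if rational curves join its general pairs of points. The first property implies the second. The converse is expected to fail, and the standard candidates for a counterexample are the hypersurfaces of degree $n$ in $\PP^n$. Koll\'ar proposed to attack the problem by showing that they contain few rational surfaces. Beheshti and Starr \cite{BS} made this a conjecture, which we state in the form given in \cite{BR1}.

\begin{conj}\label{conj}
For $n\geq 5$, no rational surface passes through a very general point of a very general hypersurface $X$ of degree $n$ in $\PP^n$.
\end{conj}

Call a curve $C\subset\PP^n$ \emph{$k$-normal} if forms of degree $k$ span $H^0(C,\OO_C(k))$. For every smooth $X$, the paper \cite{BS} excludes images of Del Pezzo surfaces, and surfaces with a rational pencil of smooth, $(n-1)$-normal, rational curves. Further restrictions on pencils are in \cite{Be,BR1}.

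The closest earlier work is that of Beheshti and Riedl \cite{BR2}. Let $S\to X$ be a generically finite morphism from a smooth rational surface through a very general point, and let $H$ be the pullback of the hyperplane class. They prove an inequality forcing $K_S\cdot H/H^2$ to be at least of order $n^2$. They also exclude any fixed family of rational surfaces when $n$ is large compared with the dimension of the family. Assuming the Harbourne--Hirschowitz conjecture, they exclude blow-ups of $\PP^2$ at general points. As they point out, the obstacle to going further is that $K_S\cdot H/H^2$ is unbounded on blow-ups at special points, such as the base points of a pencil.

The next two theorems need no bound on this ratio, on the degree, or on the Picard number.

\begin{thm}\label{thm-1}
Let $k\geq 1$ and $n\geq 30000\,k$, and let $X\subset\PP^n$ be a very general hypersurface of degree $n$. There is a countable union $\Sigma$ of proper closed subvarieties of $X$ with the following property. If $S$ is the blow-up of $\PP^2$ at any finite set of distinct points, and $f:S\to X$ is a generically finite morphism embedding each exceptional curve as a $k$-normal curve, then $f(S)\subset\Sigma$.
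\end{thm}

\begin{thm}\label{thm-2}
Let $n\geq 9$, and let $X\subset\PP^n$ be a very general hypersurface of degree $n$. There is a countable union $\Sigma$ of proper closed subvarieties of $X$ with the following property. If the base scheme of a generically finite rational map $\PP^2\dashrightarrow X$ is a local complete intersection, then the image lies in $\Sigma$.
\end{thm}

The degree of an exceptional curve in Theorem~\ref{thm-1} is the multiplicity of the corresponding base point. A general rational curve of degree $m$ in $\PP^n$ is $k$-normal when $km+1\leq\binom{n+k}{k}$, by \cite{BE}. So the theorem reaches multiplicities exponential in $n$.

It also covers the examples that obstruct the method of \cite{BR2}. Let $S\subset\PP^2\times\PP^1$ be the graph of a general pencil of degree $b$, and map it to $\PP^n$ by general sections of $\OO(1,m)$, with $m$ as above. The exceptional curves are $k$-normal, while $K_S\cdot H/H^2$ grows like $b/2$.

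\begin{cor}\label{cor}
Let $X$ be as above, and let $Z$ be the base scheme of a dominant rational map $\PP^N\dashrightarrow X$. If $n\geq 9$, then $Z$ has a component of codimension $2$ along which it is not generically a complete intersection. If $n\geq 30000$, then $Z$ has a component of codimension $2$ along which its ideal is not generically a power of the radical.
\end{cor}

We do not prove Conjecture~\ref{conj}, nor that $X$ is not unirational. Outside Theorem~\ref{thm-2}, we do not treat infinitely near base points, or exceptional curves that are not embedded $k$-normally. The latter include all those of degree greater than $\binom{n+k}{k}/k$. (The preprint \cite{Mag} asserts that rationally connected varieties are always unirational. We have not verified this claim and make no use of it.)

The proof of Theorem~\ref{thm-1} has two steps, both concerning the graph $S\subset\PP^2\times X$. Section~\ref{sec-first} shows that if $K_S\cdot H/H^2$ is large, then the graph satisfies $n-1$ independent equations of small bidegree. The tool is Bogomolov instability for a kernel bundle, in the manner of Reider and Lazarsfeld, followed by a count of auxiliary polynomials as in Diophantine approximation. The equations give a quotient of the normal bundle of the graph with corank $1$ and small degree.

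Section~\ref{sec-second} shows that no such quotient exists. It uses the same positivity of normal sheaves as \cite{BR2}. The new point is that the uncontrolled term $K_S\cdot H$ cancels for this quotient. Section~\ref{sec-lci} proves Theorem~\ref{thm-2} and Corollary~\ref{cor}.

\section{The first step}\label{sec-first}

\begin{hyp}\label{hyp}
The map $\pi:S\to\PP^2$ is the blow-up of distinct points $p_1,\dots,p_r$, $r\geq1$, with exceptional curves $E_1,\dots,E_r$. The morphism $f:S\to\PP^n$ is generically finite onto its image, and embeds each $E_i$ as a curve $C_i$ of degree $m_i$.
\end{hyp}

Under this hypothesis $(\pi,f)$ embeds $S$ in $\PP^2\times\PP^n$. Denote by $L$ and $H$ the pullbacks of the two hyperplane classes. Both are nef. Write
$$
H=eL-\sum m_iE_i,\qquad \delta=H^2>0,\qquad \sigma=\sum m_i,\qquad \epsilon=\frac{\delta}{\sigma},\qquad q=\frac{e^2}{\sigma}.
$$
Thus $K_S\cdot H=\sigma-3e$. Give the index $i$ the weight $w_i=m_i/\sigma$. Since $e^2=\delta+\sum m_i^2$,
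\begin{equation}\label{eq-mean}
\sum w_i=1,\qquad \sum w_im_i=q-\epsilon,\qquad q\geq 1 .
\end{equation}
Let $V_l$ be the space of forms of degree $l$ on $\PP^n$. A \emph{form of bidegree $(t,l)$} is an element $G$ of $H^0(\PP^2,\OO(t))\otimes V_l$. After trivializing $\OO(t)$ at a point $p$, it has a value $G(p)\in V_l$.

\begin{thm}\label{thm-eq}
Assume Hypothesis~\ref{hyp}, with every $C_i$ $k$-normal, $k\geq 1$. Put $j=2k+2$. There is a constant $c_0\geq1$, depending only on $n$ and $k$, such that the following holds whenever $\sigma\geq 400j\delta$ and $\delta/e\geq c_0$. There are an integer $t$ with $te\leq 251j\delta$, a space $U$ of forms of bidegree $(t,j)$ vanishing on $S$, and an index $i$, such that the differentials of the forms $G(p_i)$, $G\in U$, span the conormal space of $C_i$ in $\PP^n$ at a general point.
\end{thm}

The condition on $\delta/e$ will be arranged by a base change. For the rest of the section, assume Hypothesis~\ref{hyp} and that every $C_i$ is $k$-normal. Each $C_i$ is then $(k+1)$-regular. So it is $l$-normal for all $l\geq k$, and its ideal sheaf is generated by forms of degree $k+1$.

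Degrees and slopes of sheaves on $\PP^2$ are measured against $\OO(e)$, that is, $\deg\mc F=e\,c_1(\mc F)$. The \emph{slopes} of a torsion-free sheaf are the slopes of its Harder--Narasimhan factors, each repeated according to the rank of the factor. Bogomolov's inequality says that $2\ch_2\leq c_1^2/\rk$ for a semistable torsion-free sheaf \cite[Theorem 3.4.1]{HL}. Summing over the factors, a sheaf $\mc F$ with slopes $-a_1,-a_2,\dots$ satisfies
\begin{equation}\label{eq-bog}
2e^2\ch_2(\mc F)\leq\sum a_\nu^2 .
\end{equation}

For $l\geq k$, let $M_l$ be the kernel of the map $V_l\otimes\OO_{\PP^2}\to\OO_{\PP^2}(le)$ induced by $f$. By $l$-normality and Nakayama's lemma, the image is $\OO(le)\otimes\prod\mathfrak m_{p_i}^{lm_i}$. Therefore
\begin{equation}\label{eq-M}
\deg M_l=-le^2,\qquad 2\ch_2(M_l)=-l^2e^2+\sum lm_i(lm_i+1)=l\sigma-l^2\delta .
\end{equation}

Let $\mc F\subset V_l\otimes\OO_{\PP^2}$ be a saturated subsheaf. Denote by $\mc F_S\subset V_l\otimes\OO_S$ the saturated subsheaf agreeing with $\mc F$ away from the exceptional curves. It is locally free. Denote by $\Lambda_i(\mc F)\subset V_l\otimes\CC(E_i)$ its fiber at the generic point of $E_i$, and by $\rho_i(\mc F)$ the rank of the restriction map
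$$
\Lambda_i(\mc F)\longrightarrow H^0(C_i,\OO_{C_i}(l))\otimes\CC(E_i).
$$
Two properties are immediate. If $\mc F\subset\mc G$, then $\rho_i(\mc G)\leq\rho_i(\mc F)+\rk(\mc G/\mc F)$. If $G$ is a section of $\mc F$ near $p_i$, then $G(p_i)\in\Lambda_i(\mc F)$.

\begin{lem}\label{lem-rho}
If $\mc F\subset M_l$ is saturated and $M_l/\mc F$ has rank $c$, then $\rho_i(\mc F)\geq lm_i-c$ for every $i$, and
$$
\sum m_i\,\rho_i(\mc F)\leq-\deg\mc F .
$$
\end{lem}

\begin{proof}
The space $\Lambda_i(\mc F)$ has codimension $c+1$, and $V_l$ surjects onto a space $H^0(C_i,\OO_{C_i}(l))$ of dimension $lm_i+1$. This gives the first claim.

Write $c_1(\mc F_S)=\pi^*c_1(\mc F)+\sum b_iE_i$. The restriction $\mc F_S|_{E_i}$ has degree $-b_i$ and injects into $V_l\otimes\OO_{E_i}$. Map it to $H^0(C_i,\OO_{C_i}(l))\otimes\OO_{E_i}$. The kernel lies in a trivial bundle, so has degree $\leq0$. The image has rank $\rho_i(\mc F)$. It lies in the kernel of evaluation, which is $\OO_{\PP^1}(-1)^{\oplus lm_i}$. Hence $b_i\geq\rho_i(\mc F)$. Finally, $\mc F_S$ lies in a trivial bundle and $H$ is nef, so
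$0\geq H\cdot c_1(\mc F_S)=\deg\mc F+\sum m_ib_i$.
\end{proof}

Let $M'_l\subset M_l$ be the step of the Harder--Narasimhan filtration comprising the slopes $\geq-\sigma/2$. Put
$$
c_l=\rk(M_l/M_l'),\qquad R_l=(V_l\otimes\OO_{\PP^2})/M'_l .
$$
The sheaf $R_l$ is torsion-free and globally generated, of rank $c_l+1$. Comparison of slopes shows that $V_{l'}\cdot M'_l\subset M'_{l+l'}$.

\begin{prop}\label{prop-gap}
For every $l\geq k$, $\deg R_l\leq 4l^2\delta q$ and $c_l\leq lq+4l^2\epsilon q$.
\end{prop}

\begin{proof}
Let $-a_\nu$ be the slopes of $M_l$, with $a_1\geq a_2\geq\dots\geq0$. Let $M_l/\mc F$ be the last Harder--Narasimhan factor, of rank $c$. By Lemma~\ref{lem-rho},
$$
c\,a_1=le^2+\deg\mc F\leq le^2-\sum m_i(lm_i-c)=l\delta+c\sigma .
$$
So $0\leq a_\nu\leq\sigma+l\delta$ for all $\nu$. By \eqref{eq-bog} and \eqref{eq-M},
$$
\sum a_\nu(\sigma+l\delta-a_\nu)\leq le^2(\sigma+l\delta)-e^2(l\sigma-l^2\delta)=2l^2\delta e^2 .
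$$
Every term on the left is nonnegative. Consequently
$$
\sum_{a_\nu\leq\sigma/2}a_\nu\leq4l^2\delta q,\qquad
\sum_{a_\nu>\sigma/2}(\sigma+l\delta-a_\nu)\leq4l^2\delta q .
$$
The first sum is $\deg R_l$. The second is at least $c_l\sigma-le^2$.
\end{proof}

Now fix $j=2k+2$. Call the index $i$, and the point $p_i$, \emph{good} if
$$
m_i\geq 0.9\,q\qquad\text{and}\qquad\rho_i(M'_{2j})\leq0.4\,jq .
$$

\begin{lem}\label{lem-good}
The sum of $m_i$ over the good indices is at least $\sigma-130j\delta$.
\end{lem}

\begin{proof}
Write $x_+=\max(x,0)$. Lemma~\ref{lem-rho} and Proposition~\ref{prop-gap} give
$\sum w_i(jm_i-c_j)_+\leq4j^2\epsilon q$. With the bound on $c_j$, this yields $\sum w_i(m_i-q)_+\leq8j\epsilon q$. By \eqref{eq-mean},
$$
\sum w_i(q-m_i)_+\leq8j\epsilon q+\epsilon\leq9j\epsilon q .
$$
So the indices with $m_i<0.9\,q$ have total weight at most $90j\epsilon$. Likewise $\sum w_i\rho_i(M'_{2j})\leq16j^2\epsilon q$. So the indices violating the second condition have total weight at most $40j\epsilon$.
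\end{proof}

Sections of $M_j'(t)$ are equations of $S$. To count them we would need an upper bound on each slope of $R_j$, and Proposition~\ref{prop-gap} bounds only the sum. We therefore enlarge $M'_j$. Let $\mc P\subset V_j\otimes\OO_{\PP^2}$ be the preimage of the Harder--Narasimhan step of $R_j$ comprising the slopes $>32j\delta$.

\begin{lem}\label{lem-P}
If $p_i$ is good and $G$ is a section of $\mc P$ near $p_i$, then $G(p_i)$ vanishes on $C_i$.
\end{lem}

\begin{proof}
Let $\mc R$ be the image of the multiplication map $V_j\otimes(\mc P/M'_j)\to R_{2j}$. It is a quotient of a sheaf whose slopes exceed $32j\delta$, so $\deg\mc R\geq32j\delta\rk\mc R$. Since $R_{2j}/\mc R$ is globally generated, $\deg\mc R\leq\deg R_{2j}\leq16j^2\delta q$. Hence $\rk\mc R\leq jq/2$.

Let $\mc G$ be the saturation of $M'_{2j}+V_j\cdot\mc P$ in $V_{2j}\otimes\OO_{\PP^2}$. Then
$$
\rho_i(\mc G)\leq\rho_i(M'_{2j})+\rk\mc R\leq0.9\,jq\leq jm_i .
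$$
On the other hand $V_j\cdot G(p_i)\subset\Lambda_i(\mc G)$. If $G(p_i)$ were nonzero on the integral, $j$-normal curve $C_i$, this space would restrict to one of dimension $jm_i+1$. That is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-eq}]
We use the Le Potier--Simpson estimate \cite[Theorem 3.3.1]{HL}. It gives a constant $c_0\geq1$ such that every torsion-free sheaf $\mc F$ on $\PP^2$, of rank at most $\dim V_j$ and with all slopes at most $e\mu$, $\mu\geq0$, satisfies
$$
h^0(\mc F)\leq\tfrac12\rk(\mc F)\,(\mu+c_0)^2 .
$$
Put $t=\lceil250j\delta/e\rceil$ and $U=H^0(\PP^2,\mc P(t))$. Since $e\leq\delta$, we have $te\leq251j\delta$. Let $E_g$ be the sum of the $E_i$ over the good indices. By Lemma~\ref{lem-good},
\begin{equation}\label{eq-neg}
H\cdot E_g\geq270j\delta>H\cdot(tL+jH).
\end{equation}

\textbf{The forms in $U$ vanish on $S$.} By Lemma~\ref{lem-P}, the restriction to $S$ of a form in $U$ is a section of $\OO_S(tL+jH-E_g)$. It is zero by \eqref{eq-neg}, because $H$ is nef.

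\textbf{The space $U$ is large.} The sheaf $(V_j\otimes\OO_{\PP^2})/\mc P$ has slopes at most $32j\delta$. Its rank is at most $c_j+1\leq1.01\,jq+1$, since $4j\epsilon\leq0.01$. Also $t+32j\delta/e+c_0\leq1.132\,t$. So the codimension of $U$ among the forms of bidegree $(t,j)$ is at most
\begin{equation}\label{eq-codim}
1.3\,(1.01\,jq+1)\frac{t^2}{2}<(1.35\,jq+2)\binom{t+2}{2}.
\end{equation}
By \eqref{eq-neg}, no plane curve of degree $t$ contains all the good points. Hence there is a set $P$ of $\binom{t+2}{2}$ good points such that evaluation identifies the forms of bidegree $(t,j)$ with $\bigoplus_{p\in P}V_j$. Under this identification $U\subset\bigoplus_{p\in P}U(p)$, where $U(p)$ is the space of values at $p$. By \eqref{eq-codim}, some good index $i$ satisfies
\begin{equation}\label{eq-Up}
\dim V_j/U(p_i)<1.35\,jq+2\leq\tfrac32\,jm_i+2 .
\end{equation}

\textbf{The differentials span.} Write $C=C_i$, and let $I_l\subset V_l$ be the space of forms vanishing on $C$. We know that $U(p_i)\subset I_j$. Suppose $U(p_i)$ does not generate $N^\vee_{C/\PP^n}(j)$ at a general point. Then there is a line bundle quotient $\mc L$ of $N^\vee_{C/\PP^n}$ such that $U(p_i)$ lies in the kernel of
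$$
I_j\longrightarrow H^0(C,\mc L(j)).
$$
Since $I_{k+1}$ generates $N^\vee_{C/\PP^n}(k+1)$, some $g\in I_{k+1}$ has nonzero image in $H^0(C,\mc L(k+1))$. The image of $V_{k+1}\cdot g\subset I_j$ then has dimension $(k+1)m_i+1$. So $U(p_i)$ has codimension at least
$$
(jm_i+1)+\big((k+1)m_i+1\big)=\tfrac32\,jm_i+2
$$
in $V_j$. This contradicts \eqref{eq-Up}.
\end{proof}

\section{The second step}\label{sec-second}

Let $X\subset\PP^n$ be a very general hypersurface of degree $n\geq5$. For a generically finite morphism $f:S\to X$ from a smooth, projective, rational surface, let $N_f$ be the cokernel of $T_S\to f^*T_X$, and let $H=f^*\OO(1)$. Call $f$ \emph{sweeping} if $N_f$ is generically globally generated and $N_f(H)$ is globally generated.

By \cite[Proposition 2.1]{BR2}, which builds on work of Voisin and Pacienza, if a family of such morphisms dominates the universal hypersurface, then its general member is sweeping. The triples $(X,S,f)$ form countably many families. By Noetherian induction, those that are not sweeping form countably many families, none of which dominates the universal hypersurface. Hence there is a countable union $\Sigma$ of proper closed subvarieties of $X$ such that $f$ is sweeping unless $f(S)\subset\Sigma$. This is the only use of the generality of $X$.

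\begin{thm}\label{thm-quot}
Let $f:S\to X$ be sweeping and satisfy Hypothesis~\ref{hyp}. Let $\mc N$ be the normal bundle of $S$ in $\PP^2\times X$. Every torsion-free quotient $\mc Q$ of $\mc N$ of rank $n-2$ satisfies
$$
H\cdot c_1(\mc Q)\geq\frac{n^2-n-32}{28}\,\delta .
$$
\end{thm}

No normality is assumed here. The proof uses the volume $\vol(D)=P^2$ of an effective divisor $D$ with Zariski decomposition $P+N$, cf. \cite[Section 2.3.E]{La}. We have $D^2\leq\vol(D)$ and $\vol(D)+\vol(D')\leq\vol(D+D')$. If $G$ is effective and nef, and $D$ is effective with negative definite support, then
\begin{equation}\label{eq-vol}
\vol(G+D)\leq G^2+2\,G\cdot D .
\end{equation}
Indeed the positive part is $G+D_0$ with $0\leq D_0\leq D$, and $D_0^2\leq0$.

\begin{lem}\label{lem-ch}
Let $\mc F$ be a coherent sheaf on $S$ with a finite filtration whose factors $\mc F'$ are generically globally generated, with $\mc F'(H)$ globally generated. Then $c_1(\mc F)$ is effective or zero, and
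$$
-2\ch_2(\mc F)\leq\vol(c_1(\mc F))+2H\cdot c_1(\mc F).
$$
\end{lem}

\begin{proof}
Since the volume is superadditive, the conclusion passes to extensions. So assume there is a single factor. General sections give a trivial subsheaf of $\mc F$ with torsion quotient. That quotient becomes globally generated after twisting by $H$. It is therefore an iterated extension of sheaves $\OO_Z(-H)$, with $Z\subsetneq S$ a closed subscheme. If $D$ is the divisorial part of $Z$, then $c_1(\OO_Z(-H))=D$ and
$$
-2\ch_2(\OO_Z(-H))\leq D^2+2H\cdot D\leq\vol(D)+2H\cdot D .\qedhere
$$
\end{proof}

The next statement is a variant of the inequality in \cite[Theorem 2.5]{BR2}. Infinitely near points are allowed in it, for use in Section~\ref{sec-lci}.

\begin{prop}\label{prop-BR}
Let $S\to\PP^2$ be a composition of $r\geq0$ point blow-ups, with total exceptional divisors $E_i$. Let $f:S\to X$ be sweeping, with $H=eL-\sum m_iE_i$ and all $m_i\geq1$. Then $\sigma=\sum m_i$ and $\delta=H^2$ satisfy
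$$
7\sigma\geq(n^2-n-4)\,\delta .
$$
\end{prop}

\begin{proof}
Put $E=\sum E_i$. We have $2\ch_2(f^*T_X)=(n+1-n^2)\delta$ and $2\ch_2(T_S)=3-3r$. Also $c_1(N_f)=H+E-3L$, whose volume is at most $\delta+2\sigma$ by \eqref{eq-vol}. Lemma~\ref{lem-ch} for $N_f$ gives
$$
(n^2-n-1)\delta+3-3r\leq(\delta+2\sigma)+2(\delta+\sigma).
$$
Now use $r\leq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quot}]
The bundle $\mc N=(\pi^*T_{\PP^2}\oplus f^*T_X)/T_S$ has rank $n-1$ and fits into two exact sequences,
$$
0\to\pi^*T_{\PP^2}\to\mc N\to N_f\to0,\qquad
0\to f^*T_X\to\mc N\to\operatorname{coker}(d\pi)\to0 .
$$
By the first, Lemma~\ref{lem-ch} applies to every quotient of $\mc N$, and
$$
c_1(\mc N)=H+E,\qquad 2\ch_2(\mc N)=(n+1-n^2)\delta+3r,
$$
where $E=\sum E_i$. The kernel $\Theta$ of $\mc N\to\mc Q$ is reflexive of rank $1$, hence a line bundle. Put $D=c_1(\mc Q)=H+E-\Theta$. Lemma~\ref{lem-ch} for $\mc Q$ reads
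\begin{equation}\label{eq-main}
(n^2-n-1)\delta-3r+\Theta^2\leq\vol(D)+2H\cdot D .
\end{equation}

\textbf{A field of tangent lines.} Let $\mc T=\Theta\cap f^*T_X$. It is saturated in $f^*T_X$. The sheaf $\operatorname{coker}(d\pi)$ is a line bundle on the smooth curve $E$. So $\mc T=\Theta(-E')$, where $E'$ is the sum of some of the $E_i$. Put $E''=E-E'$. Let $r',r''$ be the numbers of components of $E',E''$, and let $\sigma'=H\cdot E'$ and $\sigma''=H\cdot E''$.

The bundle $T_X(-2)$ is a subbundle of a trivial bundle, because $\Omega_X(2)$ is globally generated. So the class $G=2H-\mc T$ carries a linear system whose base scheme is the zero scheme $Z$ of $\mc T\to f^*T_X$. This scheme is finite. Hence $G$ is nef, and $\operatorname{length}(Z)\leq G^2$.

Let $E_i$ be a component of $E'$. The map $\mc T\to\mc N$ vanishes along $E_i$. So $\mc T|_{E_i}$ maps into the kernel of $f^*T_X|_{E_i}\to\mc N|_{E_i}$, which is the subbundle $T_{C_i}$. Therefore $\mc T\cdot E_i=2-\operatorname{length}(Z\cap E_i)$. Summing over these disjoint curves gives
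\begin{equation}\label{eq-GE}
G\cdot E'\leq2\sigma'-2r'+G^2 .
\end{equation}

\textbf{The cancellation.} We have $\Theta=2H-G+E'$ and $D=G-H+E''$. Put
$$
\xi=H\cdot G\geq0,\qquad\beta=H\cdot D+\delta=\xi+\sigma'' .
$$
Then $\Theta^2=4\delta+G^2-r'-4\xi+4\sigma'-2\,G\cdot E'$. By \eqref{eq-vol}, $\vol(D)\leq G^2+2\,G\cdot E''$. Substituting in \eqref{eq-main},
$$
(n^2-n+3)\delta\leq3r+r'+4\xi-4\sigma'+2\,G\cdot E'+2\,G\cdot E''+2\beta .
$$
By \eqref{eq-GE}, the terms in $\sigma'$ and $r'$ cancel, leaving
\begin{equation}\label{eq-cancel}
(n^2-n+3)\delta\leq3r''+4\xi+2G^2+2\,G\cdot E''+2\beta .
\end{equation}

\textbf{The remaining terms.} Write $G=\lambda H+\sum y_iE_i$ with rational coefficients, so $\lambda=G\cdot L/e\geq0$. Then $G\cdot E_i=\lambda m_i-y_i$ and $\xi=\lambda\delta+\sum m_iy_i$. Expanding $G^2$ gives
$$
G^2+\sum y_i^2=2\lambda\xi-\lambda^2\delta\leq2\lambda\xi .
$$
Since $|y_i|\leq\frac14+y_i^2$, it follows that
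$G^2+G\cdot E''\leq\lambda\sigma''+r''/4+2\lambda\xi$. As $r''\leq\sigma''$, inequality \eqref{eq-cancel} now gives
\begin{equation}\label{eq-beta}
(n^2-n+3)\delta\leq(6+4\lambda)\beta .
\end{equation}
In the same way, \eqref{eq-GE} gives
\begin{equation}\label{eq-lambda}
\lambda\sigma'=G\cdot E'+\sum_{E_i\subset E'}y_i\leq2\sigma'+2\lambda\xi .
\end{equation}

Suppose $\beta\leq\sigma/4$. Then $\sigma'=\sigma-\beta+\xi$ is positive and at least $4\xi$. So $\lambda\leq4$ by \eqref{eq-lambda}, and $22\beta\geq(n^2-n+3)\delta$ by \eqref{eq-beta}. If instead $\beta>\sigma/4$, then $28\beta\geq(n^2-n-4)\delta$ by Proposition~\ref{prop-BR}. The last inequality thus holds in both cases, and it is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Suppose $f(S)\not\subset\Sigma$, so that $f$ is sweeping. Put $j=2k+2$, so $j\leq4k\leq n/7500$. By Proposition~\ref{prop-BR}, $r\geq1$ and $\sigma\geq400j\delta$.

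Choose a finite morphism $\psi:\PP^2\to\PP^2$, \'etale over every $p_i$, with $\psi^*\OO(1)=\OO(s)$. The base change of $S$ by $\psi$ is again a blow-up at distinct points. Its morphism to $X$ has the same image, so is sweeping, and embeds the exceptional curves as the same curves $C_i$. The base change multiplies $e$ by $s$, and multiplies $\delta$ and $\sigma$ by $s^2$. Taking $s$ large, we may assume $\delta/e\geq c_0$.

Let $t$, $U$ and $i$ be as in Theorem~\ref{thm-eq}. The forms in $U$ vanish on $S\subset\PP^2\times X$, so their differentials are sections of $\mc N^\vee(tL+jH)$. At a general point of $E_i$, their restrictions to $T_X$ span the conormal space of $C_i$ in $X$, which has dimension $n-2$. So $n-2$ of them define a generically surjective map
$$
\mc N\longrightarrow\OO_S(tL+jH)^{\oplus(n-2)} .
$$
Its image $\mc Q$ is torsion-free of rank $n-2$, and
$$
H\cdot c_1(\mc Q)\leq252\,(n-2)j\delta<\frac{n(n-2)}{28}\,\delta\leq\frac{n^2-n-32}{28}\,\delta .
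$$
This contradicts Theorem~\ref{thm-quot}.
\end{proof}

\section{Complete intersection base points}\label{sec-lci}

For these base points, instability of the bundle of linear relations produces a family of lines directly.

\begin{prop}\label{prop-lci}
Let $\phi:\PP^2\dashrightarrow\PP^n$ be given by forms of degree $e$ with a finite base scheme $Z$ that is a local complete intersection. Put $\delta=e^2-\operatorname{length}(Z)$. Suppose the image lies in a hypersurface $Y$ of degree $d\geq2$, and
$$
\delta<\frac{d-1}{d^2}\,e^2 .
$$
Then a general point of the image lies on a line contained in $Y$.
\end{prop}

\begin{proof}
Let $M$ be the kernel of $V_1\otimes\OO_{\PP^2}\to I_Z(e)$, and let $-a_\nu$ be its slopes, with $a_1\geq a_2\geq\dots\geq0$. Then $\sum a_\nu=e^2$ and $2\ch_2(M)=e^2-2\delta$. By \eqref{eq-bog}, $\sum a_\nu^2\geq e^2(e^2-2\delta)$. Hence $a_1\geq e^2-2\delta>e^2/2$. So the last Harder--Narasimhan factor $Q=M/M'$ has rank $1$. Write $a_1=(1-\theta)e^2$, with $0\leq\theta<1/2$. Since $\sum a_\nu^2\leq((1-\theta)^2+\theta^2)e^4$, we get
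$$
\theta(1-\theta)\leq\frac{\delta}{e^2}<\frac1d\Big(1-\frac1d\Big).
$$
Therefore $\theta<1/d$.

The sheaf $\mc B=(V_1\otimes\OO_{\PP^2})/M'$ is torsion-free of rank $2$, with $c_1(\mc B)=\theta e$. Remove a finite set from $\PP^2$ so that
$$
0\to Q\to\mc B\to\OO(e)\to0
$$
is an exact sequence of vector bundles. There $Q\cong\OO((\theta-1)e)$. The fiber of $\mc B$ at $u$ defines a line in $\PP^n$ through $\phi(u)$.

The equation of $Y$ gives a section of $\operatorname{Sym}^d\mc B$ with zero image in $\OO(de)$, hence a section of $Q\otimes\operatorname{Sym}^{d-1}\mc B$. Now $\mc B\cong\mc B^\vee(\theta e)$ embeds in a direct sum of copies of $\OO(\theta e)$. So $Q\otimes\operatorname{Sym}^{d-1}\mc B$ embeds in a direct sum of copies of $\OO((d\theta-1)e)$, and has no nonzero section. Thus the lines lie in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
The normal bundle of a line in $X$ has degree $-1$, so the lines sweep out a proper closed subset of $X$. Add this subset to $\Sigma$. Suppose the image of $\phi:\PP^2\dashrightarrow X$ is not contained in $\Sigma$.

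Resolve $\phi$ by successively blowing up base points. The resulting morphism is sweeping, and has $H=eL-\sum m_iE_i$ with all $m_i\geq1$. Two general members of the linear system generate the base ideal at every base point. So the base scheme has length $\sum m_i^2=e^2-\delta$, where $\delta=H^2$. Since $\sigma\leq e^2-\delta$, Proposition~\ref{prop-BR} gives
$$
\delta\leq\frac{7e^2}{n^2-n+3}<\frac{n-1}{n^2}\,e^2
$$
for $n\geq9$. By Proposition~\ref{prop-lci}, the image lies in the union of the lines of $X$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Restrict the map to a very general plane in $\PP^N$. The restriction is generically finite, and its image is not contained in $\Sigma$. The plane meets $Z$ only at general points of its components of codimension $2$, and is transverse to their supports.

If $Z$ is generically a complete intersection along all these components, the restriction contradicts Theorem~\ref{thm-2}. If the ideal of $Z$ is generically a power of its radical along all of them, the restriction has base ideal $\prod\mathfrak m_{p_i}^{m_i}$. It is then resolved by blowing up the points $p_i$, and the exceptional curves are embedded as rational normal curves. This contradicts Theorem~\ref{thm-1} with $k=1$.
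\end{proof}

\end{document}
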